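# The sharp regularity threshold for relaxation to a Diophantine magnetic field in non-resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study viscous, non-resistive, incompressible MHD on $\mathbb T^d$ near a constant magnetic field that is Diophantine with exponent $\tau$. We prove global asymptotic stability in the Besov space $B^{\tau+1}_{2,1}$. The best previous result required $H^m$ with $m>2\tau+3+d/2$. We also construct small perturbations that never relax. For $d\ge3$ and almost every background field, this determines the threshold exactly: relaxation holds for small $H^s$ data if and only if $s>d$.

## 1. Introduction

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, carry the normalized measure. Write the magnetic field as $B=n+b$ with $n\in\mathbb R^d$, and put $\partial_n=n\cdot\nabla$. The equations for $U=(u,b)$ are

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\partial_nb+b\cdot\nabla b,\\
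&\partial_tb+u\cdot\nabla b=\partial_nu+b\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
\end{aligned}\tag{1.1}
$$

Initial data $U_0=(u_0,b_0)$ are always real, divergence free and of mean zero. The Diophantine condition is

$$|n\cdot k|\ge\gamma|k|^{-\tau}\qquad(0\ne k\in\mathbb Z^d),\tag{1.2}$$

with $\gamma>0$. It forces $\tau\ge d-1$, and almost every $n$ satisfies it for every $\tau>d-1$. We write $\rho=\tau+1\ge d$ and $\langle t\rangle=1+t$.

### Previous results

Under (1.2), asymptotic stability was known for data small in the following spaces $H^m$.

| Reference | Condition | $d=3$, almost every $n$ |
|---|---|---|
| Chen–Zhang–Zhou [3] ($d=3$) | $m\ge4\tau+7$ | $m>15$ |
| Xie–Jiu–Liu [12] | $m>3\tau+3$ | $m>9$ |
| Bie–Fang–Zhou [1] | $m>2\tau+3+d/2$, $m\in\mathbb N$ | $m\ge9$ |

The question of lowering this regularity is posed in [1]. To my knowledge, [1] is the best result on it, and no counterexample to relaxation above the local well-posedness threshold has been given. Rational backgrounds are treated in [2, 7]. Topological obstructions to relaxation in toroidal domains are proved in [4].

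### New results

**Theorem 1.** Let $d\ge2$ and assume (1.2). There are $\varepsilon_0,C>0$, depending only on $d,n,\gamma,\tau$, with the following property. If $\varepsilon:=\|U_0\|_{B^{\tau+1}_{2,1}}\le\varepsilon_0$, then (1.1) has a unique solution $U\in C([0,\infty);B^{\tau+1}_{2,1})$. Moreover:

(i) $U(t)\to0$ in $B^{\tau+1}_{2,1}$, and
$$\sup_{t\ge0}\Big(\|U(t)\|_{B^{\tau+1}_{2,1}}+\langle t\rangle^{1/2}\|U(t)\|_{L^\infty}\Big)+\int_0^\infty\|\nabla u\|_{L^\infty}\,dt\le C\varepsilon .$$

(ii) If also $U_0\in H^s$ with $s>0$, with no smallness in $H^s$, then $U\in C([0,\infty);H^s)$, $U(t)\to0$ in $H^s$, and
$$\|U(t)\|_{H^\sigma}\le C_s\langle t\rangle^{-\frac{s-\sigma}{2(\tau+1)}}\|U_0\|_{H^s}\qquad(0\le\sigma\le s).$$

(iii) The flow of $u$ converges in $C^1$ to a volume-preserving diffeomorphism $\Phi$ with $D\Phi\,(n+b_0)=n$.

In particular, smallness in $H^s$ suffices for any $s>\tau+1$. The rates in (ii) are those obtained in [1, 12] for the linearized system. Part (iii) is not new as a conjugacy statement. It gives a PDE proof of the divergence-free case of Pöschel's KAM theorem [9], at the same regularity.

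The estimate in Theorem 1 characterizes the Diophantine condition.

**Proposition 2.** Let $d\ge2$, $n\in\mathbb R^d$ and $\tau\ge0$. If conclusion (i) holds for all smooth data that are small in $B^{\tau+1}_{2,1}$, then $n$ satisfies (1.2) for some $\gamma>0$.

For $d\ge3$, relaxation itself can fail. We say that *relaxation fails in $X$* if there are $c>0$ and a sequence of smooth nonzero fields $b_0\to0$ in $X$ with the following property: for every smooth $u_0$, the smooth solution of (1.1) satisfies

$$\|b(t)\|_{L^1}\ge c\|b_0\|_{L^\infty}\quad\text{throughout its life span.}\tag{1.3}$$

Let $\omega(n)$ be the infimum of the exponents $\tau$ for which (1.2) holds. Let $\lambda(n)$ be the supremum of those $\lambda$ for which $\operatorname{dist}(p,\mathbb Rn)\le|p|^{-\lambda}$ has infinitely many solutions $p\in\mathbb Z^d$. Khintchine's transference inequality and Dirichlet's theorem give
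$$\omega+1\ge(d-1)(\lambda+1)\ge d .$$
Call $n$ *extremal* if $\omega(n)<\infty$ and the first inequality is an equality. Every $n$ with $\omega(n)=d-1$ is extremal. This includes almost every $n$ and every badly approximable $n$. By Jarník's theorem [5] (see also [10]), extremal vectors exist for every prescribed $\omega\in[d-1,\infty)$.

**Theorem 3.** Let $d\ge3$.

(a) For almost every $n$, relaxation fails in $C^d$, and hence in $H^d$.

(b) For every extremal $n$, relaxation fails in $C^s\cap H^s$ for all $0\le s<\omega(n)+1$.

Call $n$ *$H^s$-attracting* if all smooth data that are sufficiently small in $H^s$ generate global smooth solutions tending to $0$ in $L^2$. Theorems 1 and 3 give the following.

**Corollary 4.** Let $d\ge3$ and $s\ge0$. Almost every $n\in\mathbb R^d$ is $H^s$-attracting if and only if $s>d$. Every extremal $n$ is $H^s$-attracting for $s>\omega(n)+1$, and is not for $s<\omega(n)+1$.

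For $d=2$, and for non-extremal $n$, we claim sharpness only in the sense of Proposition 2.

### Method

The linearized system damps the mode $k$ at a rate comparable to $m(k)^2$, where
$$m(k)=\frac{|n\cdot k|}{|k|},\qquad \gamma|k|^{-\rho}\le m(k)\le|n| .$$
The damping degenerates at high frequency, so the system is of regularity-loss type.

For the Timoshenko system, Xu, Mori and Kawashima [13] showed how to obtain decay in such a situation at critical regularity. On each dyadic block they apply Hölder's inequality in frequency, so that an integral norm of the decay multiplier replaces its supremum. They then use a forced Lyapunov inequality at each frequency, and split the time integral so that the $L^2_t$ dissipation bound can be used.

We follow this scheme. Here the gain from Hölder's inequality comes from the sparseness of small divisors, as in Rüssmann's lemma [11]. As in [1], we estimate $\nabla u$ in the Wiener algebra. Two further devices close the argument at the endpoint: the weight $1+\langle t\rangle^{1/2}m(k)$, and a change of unknown that absorbs the quadratic Lorentz force.

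## 2. Three lemmas

In Sections 2–4 we assume (1.2). Let $M$ be the Fourier multiplier with symbol $m$. For $j\ge0$, let $f_j$ be the Fourier projection of $f$ onto $\Omega_j=\{k:2^j\le|k|<2^{j+1}\}$. We use the norms
$$\|f\|_A=\sum_k|\hat f(k)|,\qquad \|f\|_{B^\rho}=\sum_{j\ge0}2^{j\rho}\|f_j\|_{L^2}.$$
On mean-zero functions the second is equivalent to the $B^\rho_{2,1}$ norm.

**Lemma 2.1 (frequency-localized decay inequality).** For $j\ge0$ and $t\ge1$,
$$\sum_{k\in\Omega_j}\frac1{m(k)^2}\lesssim2^{2j\rho},\qquad \sum_{k\in\Omega_j}\frac1{1+t\,m(k)^2}\lesssim2^{j\rho}t^{-1/2}.\tag{2.1}$$
Consequently, for $f$ of mean zero,
$$\|f\|_A\lesssim\|Mf\|_{B^\rho},\tag{2.2}$$
$$\|\nabla f\|_A\lesssim t^{\frac1{2\rho}-\frac12}\big(\|f\|_{B^\rho}+t^{1/2}\|Mf\|_{B^\rho}\big).\tag{2.3}$$

*Proof.* By (1.2), the numbers $n\cdot k$ with $k\in\Omega_j\cup\{0\}$ are pairwise at distance at least $\gamma2^{-(j+2)\tau}$. The $i$-th one on either side of zero therefore has $m(k)\gtrsim i\,2^{-j\rho}$. Summing over $i\ge1$ gives (2.1).

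By Cauchy–Schwarz,
$$\|f_j\|_A\lesssim2^{j\rho}\|Mf_j\|_{L^2},\qquad \|f_j\|_A\lesssim2^{j\rho/2}t^{-1/4}\big(\|f_j\|_{L^2}+t^{1/2}\|Mf_j\|_{L^2}\big).$$
The first bound gives (2.2). For (2.3), put $N=t^{1/(2\rho)}$. Use the first bound when $2^j\le N$ and the second when $2^j>N$. In the latter case, $\rho\ge2$ gives
$$2^{j(1-\rho/2)}t^{-1/4}\le N^{1-\rho/2}t^{-1/4}=Nt^{-1/2}.\qquad\square$$

The next lemma is the usual compensated energy of Kawashima type. Fix $k\ne0$ and put $a=n\cdot k$, $m=m(k)$ and $\kappa=(1+2|n|^2)^{-1}$. For $y,z\in\mathbb C^d$ define
$$Q_k(y,z)=|y|^2+|z|^2-2\kappa|k|^{-2}\operatorname{Re}(ia\,z\cdot\bar y).$$
Since $\kappa|n|\le\frac12$, we have $Q_k\approx|y|^2+|z|^2$.

**Lemma 2.2.** Suppose $y'=-|k|^2y+iaz+f$ and $z'=iay+g$. Then $Q=Q_k(y,z)$ satisfies
$$Q'+c\big(|k|^2|y|^2+m^2|z|^2\big)\le2\operatorname{Re}(g\cdot\bar z)+C|k|^{-2}\big(|f|^2+|g|^2\big),\tag{2.4}$$
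$$Q'+2c_0m^2Q\le CQ^{1/2}\big(|f|+|g|\big).\tag{2.5}$$
The constants $c,C>0$ and $c_0\in(0,1]$ do not depend on $k$.

*Proof.* Differentiation gives
$$\begin{aligned}Q'={}&-2(|k|^2-\kappa m^2)|y|^2-2\kappa m^2|z|^2+2\kappa\operatorname{Re}(ia\,z\cdot\bar y)\\&+2\operatorname{Re}(g\cdot\bar z)+2\operatorname{Re}(f\cdot\bar y)-2\kappa|k|^{-2}\operatorname{Re}\big(ia\,g\cdot\bar y+ia\,z\cdot\bar f\big).\end{aligned}$$
We have $2|a||y||z|\le|k|^2|y|^2+m^2|z|^2$ and $\kappa(2m^2+|k|^2)\le|k|^2$. So the first line is at most $-|k|^2|y|^2-\kappa m^2|z|^2$, which implies (2.5). The last two terms of the second line are bounded by
$$C|k|^{-1}(|f|+|g|)(|k||y|+m|z|).$$
Young's inequality gives (2.4). $\square$

A *weight* is a positive, locally Lipschitz function $w$ on $[1,\infty)$ with $0\le rw'(r)/w(r)\le S$ for some $S$. We write $w(k)=w(|k|)$ and
$$\|f\|_w^2=\sum_{k\ne0}w(k)^2|\hat f(k)|^2,$$
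with inner product $\langle\cdot,\cdot\rangle_w$. Constants below depend on $w$ only through $S$.

**Lemma 2.3.** Let $f,g,u$ be real trigonometric vector fields of mean zero, with $\operatorname{div}u=0$. Then
$$\|f\otimes g\|_w\lesssim\|f\|_A\|g\|_w+\|g\|_A\|f\|_w,\tag{2.6}$$
$$|\langle f\cdot\nabla u-u\cdot\nabla f,f\rangle_w|\lesssim\big(\|\nabla u\|_A\|f\|_w+\|\nabla u\|_w\|f\|_A\big)\|f\|_w.\tag{2.7}$$
If $\tilde w(r)=w(r)/r$ is also a weight, then
$$\|M(f\otimes g)\|_w\lesssim\|(f,g)\|_A\|M(f,g)\|_w+\|M(f,g)\|_A\|(f,g)\|_w,\tag{2.8}$$
$$|\langle f\cdot\nabla u-u\cdot\nabla f,f\rangle_{\tilde w}|\lesssim\big(\|\nabla u\|_A\|f\|_{\tilde w}+\|\nabla u\|_w\||\nabla|^{-1}f\|_A\big)\|f\|_{\tilde w}.\tag{2.9}$$

*Proof.* Let $k=l+q$ with $k,l,q\neq0$, and put $L=\max(|l|,|q|)$. Then $w(k)\lesssim w(L)\le w(l)+w(q)$. Young's convolution inequality gives (2.6). In the same way, (2.8) follows from
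$$w(k)m(k)=\tilde w(k)|n\cdot k|\lesssim\tilde w(L)\big(|l|m(l)+|q|m(q)\big)\le w(L)\big(m(l)+m(q)\big).$$

For (2.7), use the identity $\int(u\cdot\nabla w(D)f)\cdot w(D)f=0$. It bounds the left side by
$$\sum_{k=l+q}\Gamma(l,q)\,|\hat u(q)|\,|\hat f(l)|\,w(k)|\hat f(k)|,\qquad \Gamma=|q|w(k)+|l|\,|w(k)-w(l)| .$$
We have $\Gamma\lesssim|q|w(L)$. This follows from the bound on $w'$ when $|q|\le|l|/2$, and from $|l|<2|q|$ otherwise. Hence (2.7) holds.

The same argument with $\tilde w$ gives (2.9), because $\tilde w(L)\le\tilde w(l)+w(q)/|l|$. $\square$

## 3. The a priori estimate

Let $\Pi_J$ be the Fourier projection onto $|k|\le J$, and let $\mathbb P$ be the Leray projector. In this section $U$ solves the Galerkin system
$$\partial_tu=\Delta u+\partial_nb+F^b+F^u,\qquad\partial_tb=\partial_nu+G,\qquad U(0)=\Pi_JU_0,$$
where
$$F^b=\Pi_J\mathbb P\operatorname{div}(b\otimes b),\qquad F^u=-\Pi_J\mathbb P(u\cdot\nabla u),\qquad G=\Pi_J(b\cdot\nabla u-u\cdot\nabla b).$$
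This ODE preserves reality, the divergence constraints and zero means. Its solution is global because $\|U\|_{L^2}$ does not increase. No constant below depends on $J$.

Put $W_k(t)=1+\langle t\rangle^{1/2}m(k)$, and define
$$\mathcal K(t)=\|\nabla u\|_A+\langle t\rangle^{1/2}\|\partial_nu\|_A=\sum_{k\neq0}W_k|k||\hat u(k)|,$$
$$Z(T)=\int_0^T\big(\mathcal K+\|U\|_A^2\big)\,dt .$$

**Proposition 3.1.** If $\varepsilon=\|U_0\|_{B^\rho}$ is small enough and $Z(T)\le1$, then $Z(T)\le C\varepsilon$. Neither the smallness threshold nor $C$ depends on $T$.

*Proof.* We may assume $\varepsilon>0$. All estimates are on $[0,T]$.

**Step 1: energy.** For any weight $w$, set
$$E_w=\sum_{k\ne0}w(k)^2Q_k(\hat u(k),\hat b(k))\approx\|U\|_w^2,\qquad D_w=\|\nabla u\|_w^2+\|Mb\|_w^2\gtrsim\|MU\|_w^2 .$$
All the nonlinear terms are projections of divergences of quadratic expressions in $U$. Thus (2.4) gives
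$$E_w'+cD_w\le2\langle G,b\rangle_w+C\|U\otimes U\|_w^2 .$$
By (2.6), (2.7) and Young's inequality,
$$E_w'+cD_w\le C\big(\|\nabla u\|_A+\|U\|_A^2\big)E_w .\tag{3.1}$$
Since $Z(T)\le1$, Gronwall's lemma yields
$$\sup_{[0,T]}\|U\|_w^2+\int_0^TD_w\,dt\lesssim\|U_0\|_w^2 .\tag{3.2}$$

We now adapt $w$ to the data, using a frequency envelope in the sense of Tao. Put
$$\alpha_j=\varepsilon^{-1}2^{j\rho}\|(U_0)_j\|_{L^2},\qquad \mu_j=\sum_{i\ge0}2^{-|i-j|}\alpha_i .$$
Then $\sum\alpha_j=1$, $\alpha_j\le\mu_j$, $\sum\mu_j\le3$ and $\frac12\le\mu_{j+1}/\mu_j\le2$.

Define $w(2^j)=2^{j\rho}\mu_j^{-1/2}$, with $\log w$ affine in $\log r$ between these points. Then $rw'/w\in[\rho-\frac12,\rho+\frac12]$. So $w$ and $\tilde w=w/r$ are weights, with $S$ independent of the data. Also $\|U_0\|_w^2\lesssim\varepsilon^2\sum\alpha_j^2/\mu_j\le\varepsilon^2$. Cauchy–Schwarz and (2.1) give
$$\|f\|_{B^\rho}\lesssim\|f\|_w,\qquad\sum_{k\ne0}\frac1{m(k)^2w(k)^2}\lesssim1 .\tag{3.3}$$

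We keep this $w$ for the rest of the proof. By (2.2) and (3.3), $\|U\|_A^2\lesssim D_w$. Hence
$$\sup_{[0,T]}\|U\|_w^2+\int_0^T\big(D_w+\|U\|_A^2\big)\,dt\lesssim\varepsilon^2 .\tag{3.4}$$

**Step 2: one derivative along $n$.** Let $(v,h)=\partial_n(u,b)$, and set
$$\tilde E=\sum_{k\ne0}\tilde w(k)^2Q_k(\hat v(k),\hat h(k))\approx\|MU\|_w^2\lesssim D_w,$$
$$\tilde D=\|v\|_w^2+\|M^2b\|_w^2 .$$
By (2.2), (3.3) and $m(k)^2\le|n||n\cdot k|$, we have
$$\|MU\|_A\lesssim\|M^2U\|_w\lesssim\tilde D^{1/2}.$$
Applying (2.4) to the differentiated system gives
$$\tilde E'+c\tilde D\le2\langle\partial_nG,h\rangle_{\tilde w}+C\|M(U\otimes U)\|_w^2,$$
where $\partial_nG=\Pi_J[(h\cdot\nabla u-u\cdot\nabla h)+(b\cdot\nabla v-v\cdot\nabla b)]$.

We use (2.9), then (2.6) with the divergence form, and then (2.8). Together with (3.4), they give
$$\begin{aligned}
|\langle h\cdot\nabla u-u\cdot\nabla h,h\rangle_{\tilde w}|&\lesssim\|\nabla u\|_A\tilde E+D_w^{1/2}\tilde D^{1/2}\tilde E^{1/2},\\
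|\langle b\cdot\nabla v-v\cdot\nabla b,h\rangle_{\tilde w}|&\lesssim\|b\otimes v\|_w\tilde E^{1/2}\lesssim\big(\|b\|_A\tilde D^{1/2}+\varepsilon\|v\|_A\big)\tilde E^{1/2},\\
\|M(U\otimes U)\|_w^2&\lesssim\|U\|_A^2\tilde E+\varepsilon^2\tilde D .
\end{aligned}$$
For small $\varepsilon$ the terms containing $\tilde D$ can be absorbed. This leaves
$$\tilde E'\le C\big(\|\nabla u\|_A+D_w\big)\tilde E+C\varepsilon\|\partial_nu\|_A\tilde E^{1/2}.$$
Since $\varepsilon Y^{1/2}\le\varepsilon^2+Y$, the function $Y=\langle t\rangle\tilde E$ satisfies
$$Y'\le CD_w+C\varepsilon^2\mathcal K+C(\mathcal K+D_w)Y,\qquad Y(0)\lesssim\varepsilon^2 .$$
By (3.4) and $Z(T)\le1$, we get $Y\lesssim\varepsilon^2$. That is, $\langle t\rangle^{1/2}\|MU\|_w\lesssim\varepsilon$. Lemma 2.1 now gives
$$\|U\|_A\lesssim\varepsilon\langle t\rangle^{-1/2},\qquad\|\nabla U\|_A\lesssim\varepsilon N(t)\langle t\rangle^{-1/2},\qquad N(t):=\langle t\rangle^{1/(2\rho)}.\tag{3.5}$$

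**Step 3: the nonlinear terms.** The weight $W_k$ compensates exactly for the factor $N(t)$. Indeed, by (1.2),
$$\frac{N}{|k|}\le1+\Big(\frac N{|k|}\Big)^\rho=1+\langle t\rangle^{1/2}|k|^{-\rho}\lesssim W_k .$$
So $N\|u\|_A\lesssim\mathcal K$, and (3.5) yields
$$\|F^u\|_A+\|G\|_A\lesssim\|U\|_A\|\nabla u\|_A+\|u\|_A\|\nabla b\|_A\lesssim\varepsilon\langle t\rangle^{-1/2}\mathcal K .\tag{3.6}$$
It follows that $\|\partial_tb\|_A\le\|\partial_nu\|_A+\|G\|_A\lesssim\langle t\rangle^{-1/2}\mathcal K$. Therefore
$$\|\partial_t(b\otimes b)\|_A\lesssim\varepsilon\langle t\rangle^{-1}\mathcal K .\tag{3.7}$$

**Step 4: a single mode.** Fix $0<|k|\le J$, and write $a=n\cdot k$, $m=m(k)$ and $\Theta_k=\widehat{b\otimes b}(k)$. Introduce the unknown
$$\beta=\hat b(k)+\frac{\hat F^b(k)}{ia}.$$
Then
$$\hat u'=-|k|^2\hat u+ia\beta+\hat F^u,\qquad\beta'=ia\hat u+\hat G+\frac{\partial_t\hat F^b}{ia}.$$
The function $X=Q_k(\hat u,\beta)^{1/2}$ is Lipschitz on $[0,T]$, and
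$$mX\lesssim m|\hat U(k)|+|\Theta_k| .\tag{3.8}$$
By (2.5), almost everywhere,
$$X'+c_0m^2X\le CR_k,\qquad R_k:=|\hat F^u(k)|+|\hat G(k)|+m^{-1}|\Theta_k'| .\tag{3.9}$$

We split time at $T_k=2/(c_0m^2)$ and use the multiplier $\varphi_k(t)=\min(mt,t^{1/2})$. It satisfies $\varphi_k(0)=0$, and:

- for $t\le T_k$, we have $\varphi_k'\le m$ and $W_k\lesssim1$;
- for $t\ge T_k$, we have $\varphi_k'\le\varphi_k/t\le\frac12c_0m^2\varphi_k$ and $W_k\lesssim m\varphi_k$.

Let $T_k^*=\min(T,T_k)$. Multiplying (3.9) by $\varphi_k$ and integrating gives
$$\int_0^Tm^2\varphi_kX\,dt\lesssim\int_0^{T_k^*}mX\,dt+\int_0^T\varphi_kR_k\,dt .$$
With the bounds on $W_k$ and (3.8), this becomes
$$\int_0^TW_k\,mX\,dt\lesssim\int_0^{T_k^*}m|\hat U(k)|\,dt+\int_0^T\big(|\Theta_k|+\varphi_kR_k\big)\,dt .\tag{3.10}$$

The equation for $\hat u$ also gives
$$|\hat u|'+|k|^2|\hat u|\le C|k|mX+|\hat F^u| .$$
Multiply by $W_k/|k|$ and integrate. Since $W_k'\le W_k/2$ and $W_k\lesssim\langle t\rangle^{1/2}$, we obtain
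$$\int_0^TW_k|k||\hat u(k)|\,dt\lesssim|\hat u_0(k)|+\int_0^TW_k\,mX\,dt+\int_0^T\langle t\rangle^{1/2}|\hat F^u(k)|\,dt .\tag{3.11}$$

**Step 5: summation.** The early times are controlled by the dissipation. Cauchy–Schwarz in $t$ and then in $k$, with (3.3) and (3.4), gives
$$\begin{aligned}\sum_k\int_0^{T_k^*}m|\hat U(k)|\,dt&\lesssim\sum_k\frac1m\Big(\int_0^Tm^2|\hat U(k)|^2dt\Big)^{1/2}\\&\le\Big(\sum_k\frac1{m^2w^2}\Big)^{1/2}\Big(\int_0^T\|MU\|_w^2\,dt\Big)^{1/2}\lesssim\varepsilon .\end{aligned}$$
Next, $\sum_k\int_0^T|\Theta_k|\,dt\le\int_0^T\|b\|_A^2\,dt\lesssim\varepsilon^2$.

Finally, $\varphi_k\le t^{1/2}$ and $\varphi_k/m\le t$. So (3.6) and (3.7) give
$$\sum_k\varphi_kR_k\le t^{1/2}\big(\|F^u\|_A+\|G\|_A\big)+t\|\partial_t(b\otimes b)\|_A\lesssim\varepsilon\mathcal K .$$
Insert (3.10) into (3.11), sum over $k$, and use (3.6) for the last term of (3.11). The result is
$$\int_0^T\mathcal K\,dt\le C\varepsilon+C\varepsilon\int_0^T\mathcal K\,dt .$$
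For small $\varepsilon$, this and (3.4) give $Z(T)\le C\varepsilon$. $\square$

The function $Z$ is continuous and $Z(0)=0$. Hence, for small $\varepsilon_0$, we have $Z(\infty)\le C\varepsilon\le\frac12$. In particular, (3.5) holds for all times, and (3.2) holds for all times and every weight.

## 4. Proof of Theorem 1

**Existence and (i).** Let $w$ be the weight chosen in Step 1. Bounded sets for $\|\cdot\|_w$ are relatively compact in $B^\rho$, because
$$\sum_{j>j_0}2^{j\rho}\|f_j\|_{L^2}\le\Big(\sum_{j>j_0}\mu_j\Big)^{1/2}\|f\|_w .$$
The Galerkin solutions are bounded in $\|\cdot\|_w$. Their time derivatives are bounded in $L^2$, by (3.5) and $\rho\ge2$. By Arzelà–Ascoli, a subsequence converges in $C([0,T];B^\rho)$ for every $T$.

Since $\rho\ge d\ge2$, we have $B^\rho\subset C^1\cap H^2$. So the limit solves (1.1), and it inherits the bounds in (i) by Fatou's lemma. Its orbit is relatively compact in $B^\rho$ and tends to zero in $L^\infty$. It therefore tends to zero in $B^\rho$.

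**Uniqueness.** For two solutions $U,U^*$ in $C([0,T];B^\rho)$, the $L^2$ energy estimate gives
$$\tfrac d{dt}\|U-U^*\|_{L^2}^2\le C\|\nabla U\|_{L^\infty}\|U-U^*\|_{L^2}^2 .$$
Uniqueness follows from Gronwall's lemma.

**Proof of (ii).** We first argue for the Galerkin solutions. Put $I=\|U_0\|_{H^s}$. By (3.2) with the weight $r^s$, we have $\|U\|_{H^s}\lesssim I$. For the constant weight $1$, (1.2) and interpolation give
$$D_1\gtrsim\|U\|_{H^{-\rho}}^2\gtrsim I^{-2\rho/s}E_1^{1+\rho/s}.$$
Let
$$\mathcal E=E_1\exp\Big(-C\int_0^t\big(\|\nabla u\|_A+\|U\|_A^2\big)\,dt'\Big)\approx E_1 .$$
By (3.1), $\mathcal E'\le-cI^{-2\rho/s}\mathcal E^{1+\rho/s}$. Hence $\|U\|_{L^2}\lesssim I\langle t\rangle^{-s/(2\rho)}$. Interpolating with the $H^s$ bound and passing to the limit gives the stated rates.

For continuity and convergence in $H^s$, choose $r_0=1$ and $r_{i+1}\ge2r_i$ such that
$$\sum_{|k|\ge r_i}|k|^{2s}|\hat U_0(k)|^2\le8^{-i}\qquad(i\ge1).$$
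Define the weight $w_*$ by $w_*(r_i)=2^ir_i^s$, with $\log w_*$ affine in $\log r$ in between. Then $\|U_0\|_{w_*}<\infty$ and $w_*(r)/r^s\to\infty$. By (3.2), the orbit is relatively compact in $H^s$. Continuity and convergence to zero in $L^2$ therefore imply the same in $H^s$.

**Proof of (iii).** Let $\Phi_t$ be the flow of $u$. Since $u$ has mean zero, (i) gives $\int_0^\infty\|u\|_{C^1}dt\lesssim\varepsilon$. Hence $\Phi_t$ converges in $C^1$ to a map $\Phi$ with $\det D\Phi=1$ and $\|D\Phi-\mathrm{Id}\|_{L^\infty}\lesssim\varepsilon$. For small $\varepsilon$, this map is a diffeomorphism. The induction equation gives Cauchy's formula
$$n+b(t,\Phi_t)=D\Phi_t\,(n+b_0).$$
Letting $t\to\infty$ completes the proof. $\square$

## 5. Sharpness

### Proof of Proposition 2

Fix $k\ne0$ and a small nonzero vector $\xi\perp k$. Consider
$$u=y(t)\,\xi\sin(k\cdot x),\qquad b=z(t)\,\xi\cos(k\cdot x).$$
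All nonlinear terms in (1.1) vanish. So this is a solution when
$$y'=-|k|^2y-(n\cdot k)z,\qquad z'=(n\cdot k)y .$$
Take $y(0)=0$ and $z(0)=1$. By (i), $z(t)\to0$, and therefore $|n\cdot k|\int_0^\infty|y|\,dt\ge1$. Again by (i),
$$|\xi||k|\int_0^\infty|y|\,dt=\int_0^\infty\|\nabla u\|_{L^\infty}dt\lesssim|\xi||k|^{\tau+1}.$$
These two inequalities give (1.2). $\square$

### An obstruction to relaxation

Two transversal near-resonances allow us to create a flux tube in which the field differs from $n$. The mean field in such a tube is conserved. This is in the spirit of the topological energy bounds of Arnold and Moffatt, and of Herman's finite-smoothness counterexamples in KAM theory (see [9]).

**Lemma 5.1.** Let $k_1,k_2\in\mathbb Z^d\setminus\{0\}$ satisfy $|k_i|\le N$ and $n\cdot k_1\ne0$. Suppose the angle between them lies in $[\vartheta,\pi-\vartheta]$, where $\vartheta>0$. Then there is a smooth, nonzero, divergence-free field $b_0$ of mean zero such that
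$$\|b_0\|_{C^s}+\|b_0\|_{H^s}\le C_{s,\vartheta}N^s\big(m(k_1)+m(k_2)\big)\qquad(s\ge0).$$
Moreover, (1.3) holds for every smooth $u_0$, with $c$ depending only on $\vartheta$.

*Proof.* Let $\xi\ne0$ be the orthogonal projection of $n$ onto the plane spanned by $k_1,k_2$. In this plane, write $\xi=\xi_1+\xi_2$ with $\xi_i\cdot k_i=0$. The angle condition gives
$$|\xi_1|+|\xi_2|\lesssim_\vartheta|\xi|\lesssim_\vartheta m(k_1)+m(k_2).$$
Fix $\chi\in C^\infty(\mathbb T)$ of mean zero with $\chi=1$ on $[-1,1]$. Set
$$b_0(x)=-\xi_1\,\chi(k_1\cdot x)-\xi_2\,\chi(k_2\cdot x).$$
This field is divergence free, has mean zero, and satisfies the stated norm bound.

Fix a nonzero $\zeta\in C^\infty(\mathbb T)$ supported in $(-1,1)$, with $0\le\zeta\le1$. Put $\theta_0=\zeta(k_1\cdot x)\zeta(k_2\cdot x)$. On the support of $\theta_0$ we have $b_0=-\xi$. There $B_0=n-\xi$ is orthogonal to both $k_1$ and $k_2$. Hence $B_0\cdot\nabla\theta_0=0$ everywhere.

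Let $D_t=\partial_t+u\cdot\nabla$, and solve $D_t\theta=0$ with $\theta(0)=\theta_0$. Then $0\le\theta\le1$. The induction equation $D_tB=B\cdot\nabla u$ says that $D_t$ commutes with $B\cdot\nabla$. Thus $B\cdot\nabla\theta=0$ at all times, and
$$\frac d{dt}\int\theta B=\int\theta\,B\cdot\nabla u=-\int(B\cdot\nabla\theta)\,u=0 .$$
Since $\int\theta$ is conserved, so is $\int\theta b$. Linear independence of $k_1,k_2$ gives $\int\theta_0=(\int_{\mathbb T}\zeta)^2$. Therefore
$$\|b(t)\|_{L^1}\ge\Big|\int\theta b\Big|=\Big|\int\theta_0b_0\Big|=|\xi|\Big(\int_{\mathbb T}\zeta\Big)^2\gtrsim_\vartheta\|b_0\|_{L^\infty}.\qquad\square$$

### Proof of Theorem 3(a)

Discarding a null set, we may assume that $n\cdot k\ne0$ for all $k\ne0$. Write $n=n_d(\alpha,1)$ with $\alpha\in\mathbb R^{d-1}$. Consider the unimodular lattices
$$\Lambda_N=\Big\{\big(k'/N,\ N^{d-1}(\alpha\cdot k'+k_d)\big):(k',k_d)\in\mathbb Z^{d-1}\times\mathbb Z\Big\}.$$
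We use the following known fact [8, Theorem 1.1]. For almost every $\alpha$, the trajectory $(\Lambda_{e^t})_{t\ge0}$ is equidistributed in $SL_d(\mathbb R)/SL_d(\mathbb Z)$ with respect to the Haar probability measure.

That measure has full support. So, along some sequence $N\to\infty$, we have $\Lambda_N=g_N\mathbb Z^d$ with $g_N\to\mathrm{Id}$. Let $k_1,k_2\in\mathbb Z^d$ correspond to the lattice vectors $g_Ne_1$ and $g_Ne_2$. Since $d\ge3$, the last coordinates of $e_1$ and $e_2$ vanish. Thus
$$N^{d-1}\,n\cdot k_i\to0,\qquad k_i/N\to e_i-\alpha_ie_d\qquad(i=1,2).$$
The two limit vectors are linearly independent. Hence $|k_i|\approx N$, the angle between $k_1$ and $k_2$ stays away from $0$ and $\pi$, and $m(k_i)=o(N^{-d})$. Lemma 5.1 gives fields $b_0\to0$ in $C^d$ that satisfy (1.3). $\square$

### Proof of Theorem 3(b)

Put $\rho_*=\omega+1=(d-1)(\lambda+1)$. By the definition of $\lambda$, there is a sequence $p\in\mathbb Z^d$ with $|p|\to\infty$ and
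$$\operatorname{dist}(p,\mathbb Rn)\le|p|^{-\lambda+o(1)}.$$
We may take $p$ primitive. Indeed, dividing by a common factor preserves the inequality. The primitive vectors still tend to infinity, because $\mathbb Rn$ contains no nonzero integer point.

Let $L=|p|^{1/(d-1)}$. The lattice $p^\perp\cap\mathbb Z^d$ has rank $d-1\ge2$ and covolume $|p|=L^{d-1}$. Each of its nonzero vectors $k$ satisfies
$$m(k)\le\operatorname{dist}(n,\mathbb Rp)=\frac{|n|}{|p|}\operatorname{dist}(p,\mathbb Rn)\le L^{-\rho_*+o(1)}.$$
On the other hand, $m(k)\ge\gamma_\delta|k|^{-\rho_*-\delta}$ for every $\delta>0$. So the first minimum of this lattice is at least $L^{1-o(1)}$.

By Minkowski's second theorem [6], the product of the successive minima is at most $CL^{d-1}$. Each of them is therefore at most $L^{1+o(1)}$.

Let $k_1,k_2$ be linearly independent vectors realizing the first two minima. Then $|k_2\pm k_1|\ge|k_2|\ge|k_1|$, so the angle between them lies in $[\pi/3,2\pi/3]$. Lemma 5.1 gives fields satisfying (1.3) with
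$$\|b_0\|_{C^s}+\|b_0\|_{H^s}\le L^{s-\rho_*+o(1)}.$$
This tends to zero when $s<\rho_*$. $\square$
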